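\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\e{\varepsilon}
\def\D{\Delta}
\def\G{\Gamma}
\def\one{\mathbf{1}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}

\title{On the smallest maximal intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m(n,k)$ be the minimum size of a maximal intersecting family of $k$-subsets of $[n]$, and let $N=\binom nk$ and $d=\binom{n-k}{k}$. We prove that $m(n,k)\le(\log d+C)N/d$ whenever $2k<n\le k^2/(C\log k)$. This determines $m(n,k)$ in that range up to a factor $O(\log^2 m(n,k))$, and gives its exponential growth rate for $k=cn$. The bound comes from a theorem on small maximal independent sets in graphs that have a few pairs of very high codegree.
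\end{abstract}

\section{Introduction}

A family $\cI\subseteq\binom{[n]}{k}$ is \emph{intersecting} if any two of its members meet. It is \emph{maximal} if, in addition, every other $k$-subset of $[n]$ is disjoint from some member. How small can a maximal intersecting family be? We write $m(n,k)$ for the minimum. Let $i(G)$ denote the smallest size of a maximal independent set of a graph $G$. Then $m(n,k)=i(K(n,k))$, where $K(n,k)$ is the Kneser graph. This graph has $N$ vertices and is $d$-regular, where
\[
N=\binom nk,\qquad d=\binom{n-k}{k}.
\]
A maximal independent set is dominating, and so $m(n,k)\ge N/(d+1)$.

The question goes back to Meyer \cite{Me} and to Erd\H{o}s and Lov\'asz \cite{EL}, and it has mostly been studied with no restriction on the ground set. Call the minimum in that case $m(k)$. Dow, Drake, F\"uredi and Larson \cite{DDFL} showed that $m(k)\ge3k$ for $k\ge4$. Blokhuis \cite{Bl} showed that $m(k)\le k^5$ for all $k$, and Boros, F\"uredi and Kahn \cite{BFK} obtained $(\frac12+o(1))k^2$ for infinitely many $k$.

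These constructions do not fit into a ground set much smaller than $k^2$, because $N/d\ge e^{k^2/n}$. Much less was known in that range. The family $\binom{[2k-1]}{k}$ gives $m(n,k)<4^k$. Bennett, Frieze, Newman and Pegden \cite{BFNP} showed that for $k=cn$ the random greedy process ends with at most $N^{1-\Omega(1)}$ sets. For the related problem in which the family must have cover number $k$ but need not be maximal, Buci\'c, Jain and Sivashankar \cite{BJS} used a product construction to obtain $(n/k)^{O(k^2/n)}$ sets. As far as we know, the exponential growth rate of $m(n,cn)$ had not been found for any $0<c<1/2$.

Our main result is that the counting bound is close to the truth. All logarithms are natural.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that if $k\ge2$ and $2k<n\le k^2/(C\log k)$, then
\[
\frac{n}{200k}\cdot\frac Nd\ \le\ m(n,k)\ \le\ (\log d+C)\,\frac Nd.
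\]
\end{theorem}

The ratio of the two bounds is $O\big(\frac{k^2}{n}\log\frac nk\big)$, which is $O(\log^2m(n,k))$. Apart from the value of $C$, the upper bound is the classical bound for dominating sets that are not required to be independent (see \cite[Theorem 1.2.2]{AS}).

\begin{corollary}\label{cor}\
\begin{enumerate}[(a)]
\item If $0<c<1/2$ is fixed and $k=\lfloor cn\rfloor$, then
\[
\log m(n,k)=\big[(1-2c)\log(1-2c)-2(1-c)\log(1-c)\big]n+O(\log n).
\]
\item For all $n\ge2k\ge4$ we have $N/(d+1)\le m(n,k)\le k^{O(1)}N/d$, with an absolute implied constant.
\end{enumerate}
\end{corollary}

Bounds of this shape are known for graphs with small codegrees. Harutyunyan, Horn and Verstra\"ete \cite{HHV} proved that $i(G)\le(\log d+O(1))N/d$ for every $d$-regular graph of girth at least five on $N$ vertices. Schillewaert and Verstra\"ete \cite{SV}, as part of a theorem on set systems, proved that $i(G)\le(1+o(1))(N/d)\log d$ when all codegrees are at most $d^{1-\delta}$ for a fixed $\delta>0$. In $K(n,k)$, two sets that differ in one element have codegree $d(n-2k)/(n-k)$. So these results apply only when $n-2k$ is bounded. Indeed, for $k=o(n)$ some codegrees are $(1-o(1))d$. We allow such pairs, provided that their number is small in terms of how close the codegree is to the degree.

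\begin{definition}
Let $\D\ge e$ be real, let $L=\log\D$, and let $G$ be a graph in which every closed neighborhood $\G(v)$ has at most $\D$ vertices. Put
\[
c(u,v)=\frac{|\G(u)\cap\G(v)|}{\D},\qquad g(u,v)=1-c(u,v).
\]
Distinct vertices $u,v$ are \emph{close} if $c(u,v)>L^{-10}$. Let $H(v)$ be the set of vertices close to $v$. The graph is \emph{$\D$-sparse} if
\begin{equation}\label{sparse}
\sum_{u\in H(v)}\D^{-g(u,v)/4}\le L^{-100}\qquad\text{for every vertex }v.
\end{equation}
A vertex $v$ is \emph{$\D$-deficient} if $|\G(v)|<(1-L^{-3})\D$.
\end{definition}

\begin{theorem}\label{graph}
There is an absolute constant $C_1$ such that if $G$ is a $\D$-sparse graph on $N$ vertices and $X$ is its set of $\D$-deficient vertices, then
\[
i(G)\le(\log\D+C_1)\frac N\D+\D|X|.
\]
\end{theorem}

Some condition like \eqref{sparse} is needed, as $K_{d,d}$ shows. The theorem also applies to codes, where the counting bound is the Gilbert--Varshamov bound.

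\begin{corollary}\label{codes}
Fix $0<\delta<1/2$ and let $\D=\sum_{j\le\delta n}\binom nj$. For large $n$ there is a code in $\{0,1\}^n$ that is maximal subject to having minimum distance greater than $\delta n$, and that has at most $(\log\D+C_1)2^n/\D$ words.
\end{corollary}

We prove Theorem \ref{graph} with a weighted random greedy process. The unweighted process was analyzed under small codegree assumptions by Bennett and Bohman \cite{BB}, and on the Kneser graph in \cite{BFNP}. As in \cite{BFNP}, we treat the few pairs of high codegree separately. There are two further difficulties. First, we must continue until only about a $1/\D$ proportion of the vertices is undominated. For this we adjust the weights so that each is a martingale until it is cut off. This device is due to Johansson \cite{Jo}; see \cite{DLMVY} for a recent use. Second, the vertices close to a selected vertex may far outnumber the set that we want, so we cannot simply discard them. We show that they are still dominated, at a reduced rate which is large enough by \eqref{sparse}.

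Section \ref{secgraph} contains the proof of Theorem \ref{graph}. We deduce Theorem \ref{main} in Section \ref{seckneser} and the two corollaries in Section \ref{seccor}. Section \ref{summary} lists what remains open.

\section{Proof of Theorem \ref{graph}}\label{secgraph}

\subsection{Reduction to one round}

One round of the process reduces the degrees from $\D$ to a power of $\log\D$. We say that a set $I$ \emph{dominates} $v$ if $I\cap\G(v)\ne\emptyset$.

\begin{lemma}\label{round}
There is an absolute constant $\D_0$ with the following property. Let $\D\ge\D_0$, let $G,N,X$ be as in Theorem \ref{graph}, and let $\D'=(1+5L^{-2})L^{20}$. Then there are a random independent set $I$, and a partition $W\cup B$ of the vertices not dominated by $I$, such that
\begin{enumerate}[(a)]
\item $\E|I|\le(L-20\log L)N/\D$, \ $\E|W|\le\D'N/\D$ \ and \ $\E|B|\le|X|+L^{-50}N/\D$;
\item $G[W]$ is always $\D'$-sparse, and at most $\D'|B|$ of its vertices are $\D'$-deficient.
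\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{graph}]
We may take $\D_0$ as large as we like. Put $C_1=\D_0$. We show by induction on $\lceil\D\rceil$ that
\begin{equation}\label{ind}
i(G)\le\Big(L+C_1-\frac1L\Big)\frac N\D+\D|X|.
\end{equation}
For $\D<\D_0$ this follows from $i(G)\le N$. Otherwise $e\le\D'\le\D-1$, and we apply Lemma \ref{round}. Let $L'=\log\D'$. The union of $I$ with a maximal independent set of $G[W]$ is independent, and it can be made maximal by adding vertices of $B$. So by induction,
\[
i(G)\le|I|+\Big(L'+C_1-\frac1{L'}\Big)\frac{|W|}{\D'}+\big(1+(\D')^2\big)|B|.
\]
We have $L'\le20\log L+5L^{-2}$ and $1+(\D')^2\le2L^{40}\le\D$. Taking expectations gives
\[
i(G)\le\Big(L+C_1-\frac1{L'}+5L^{-2}+2L^{-10}\Big)\frac N\D+\D|X|,
\]
which implies \eqref{ind}.
\end{proof}

The rest of this section proves Lemma \ref{round}. We assume throughout that $\D$ is large.

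\subsection{The weighted process}

Let $V$ be the vertex set, and put
\[
\e=L^{-3},\qquad\theta=L^{-10},\qquad\eta=2L^{-20},\qquad t_0=L/4,\qquad T=L-20\log L.
\]
For vertices $a,b$, not necessarily distinct, let $M(a,b)=(1+\e)c(a,b)+\theta$. Then
\begin{equation}\label{M}
M(a,b)\le1-g(a,b)+2\e,\qquad\text{and}\qquad M(a,b)\le3\theta\ \text{ if $a\ne b$ are not close.}
\end{equation}
We will often use that $e^{9\e L}\le2$, and that $|H(v)|\le\D^{1/4}$ by \eqref{sparse}.

The process runs in continuous time $t\in[0,T]$, with natural filtration $(\cF_t)$. Let $U_t$ be the set of vertices not dominated by the vertices selected up to time $t$. We keep a set $A_t\subseteq U_t$ of \emph{active} vertices, with $A_0=U_0=V$. Define weights by
\[
w_t(v)=\frac{\one[v\in A_t]}{\D}\exp\Big(\int_0^tD_s(v)\,ds\Big),\qquad D_t(v)=w_t(\G(v)),
\]
where $w_t(Q)=\sum_{v\in Q}w_t(v)$. Each vertex $v$ is selected at rate $w_t(v)$. When this happens, $\G(v)$ is removed from $U_t$ and from $A_t$. There are also two rules that remove vertices from $A_t$ but not from $U_t$.
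\begin{description}
\item[Rule 1.] If $w_t(\G(a)\cap\G(b))=M(a,b)$ for some $a,b\in V$, possibly equal, then deactivate all of $\G(a)\cap\G(b)$.
\item[Rule 2.] If $a$ is active and $w_t(H(a))=\eta$, then deactivate $a$.
\end{description}
All deactivations triggered at time $t$ take effect together, immediately after $t$. Thus $w_t$ denotes the weights before these deactivations. A deactivated vertex never becomes active again. Let $I$ be the set of vertices selected by time $T$. It is independent. The time of an event that has not occurred by $T$ is taken to be $\infty$.

Between events the weights increase continuously, according to $\frac{d}{dt}w_t(v)=w_t(v)D_t(v)$. At an event they can only drop, and at least one active vertex is lost. So the process is well defined, and the rules ensure that at all times
\begin{equation}\label{caps}
w_t(\G(a)\cap\G(b))\le M(a,b)\quad(a,b\in V),\qquad w_t(H(a))\le\eta\quad(a\in A_t).
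\end{equation}
Taking $a=b=v$ gives
\begin{equation}\label{single}
D_t(v)\le1+2\e,\qquad w_t(v)\le2e^t/\D\le\eta.
\end{equation}
In particular,
\begin{equation}\label{early}
w_t(v)\le2\D^{-3/4}\quad\text{and}\quad w_t(H(v))\le2\D^{-1/2}<\eta/4\qquad\text{for }t\le t_0.
\end{equation}
So Rule 2 is only triggered after time $t_0$.

For $R\subseteq V$ and $t\ge s$, let
\[
\Lambda_{s,t}(R)=\one[\text{no vertex of $R$ is selected in }(s,t]]\,\exp\Big(\int_s^tw_r(R)\,dr\Big).
\]
Vertices of $R$ are selected at total rate $w_t(R)$, so this is a bounded martingale in $t$ that starts at $1$. Since $w_t(u)\le w_s(u)\Lambda_{s,t}(\G(u))$, we get
\begin{equation}\label{super}
\E\,w_t(u)\le1/\D,\qquad\Pr(u\text{ is selected in }(s,T]\mid\cF_s)\le Tw_s(u).
\end{equation}
Here $s$ may be a stopping time. In particular $\E|I|\le TN/\D$, as required.

The next lemma bounds the weight that survives together with a given vertex.

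\begin{lemma}\label{product}
Let $v\in V$ and $J\subseteq V\setminus\{v\}$. Put $S_t=\one[v\in U_t]\prod_{a\in J}w_t(a)$, and let $\mu$ be the sum of $M(x,y)$ over all two-element subsets $\{x,y\}$ of $J\cup\{v\}$. Fix $0\le s\le s'\le T$ and a real number $\beta$. Let $\sigma$ be a stopping time, and let $\cA$ be an event on which $s'\le\sigma\le T$ and $D_t(v)\ge\beta$ for all $t\in[s,\sigma)$. Then
\[
\E[S_\sigma\one_{\cA}\mid\cF_s]\le S_s\max_{s'\le t\le T}e^{(\mu-\beta)(t-s)}.
\]
\end{lemma}

\begin{proof}
Let $R=\G(v)\cup\bigcup_{a\in J}\G(a)$. By the Bonferroni inequality and \eqref{caps},
\[
w_t(R)\ge D_t(v)+\sum_{a\in J}D_t(a)-\mu.
\]
If $\cA$ holds and $S_\sigma>0$, then no vertex of $R$ has been selected by time $\sigma$, and
\[
S_\sigma=S_s\exp\Big(\int_s^\sigma\sum_{a\in J}D_t(a)\,dt\Big)\le S_s\,\Lambda_{s,\sigma}(R)\,e^{(\mu-\beta)(\sigma-s)}.
\]
Now apply optional stopping to $\Lambda_{s,t}(R)$ at the time $\min\{\max\{\sigma,s\},T\}$.
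\end{proof}

\subsection{Concentration of the weights}

For $Q,P\subseteq V$, define the martingale
\[
Y_t(Q,P)=\int_0^t\sum_{u\in P}w_s(u)\,w_s(Q\cap\G(u))\,ds\ -\sum_{\substack{u\in P\text{ selected}\\\text{at a time }s\le t}}w_{s-}(Q\cap\G(u)).
\]
Its jumps are negative. Since $\sum_{a\in Q}w_s(a)D_s(a)=\sum_{u\in V}w_s(u)w_s(Q\cap\G(u))$, we have
\begin{equation}\label{decomp}
w_t(Q)=\frac{|Q|}{\D}+Y_t(Q,V)-Z_t(Q),
\end{equation}
where $Z_t(Q)\ge0$ is the weight lost from $Q$ through deactivations triggered before time $t$.

Suppose that $x\ge\theta$ and that $w_t(Q)\le x$ at all times. The predictable quadratic variation of $Y=Y(Q,P)$ satisfies
\begin{align}
\langle Y\rangle_T&\le\int_0^T\sum_{u\in V}w_s(u)\,w_s(Q\cap\G(u))^2\,ds\nonumber\\
&=\int_0^T\sum_{a,b\in Q}w_s(a)w_s(b)\,w_s(\G(a)\cap\G(b))\,ds\nonumber\\
&\le L(3\theta x^2+4\eta x)\le11L^{-9}x^2.\label{var}
\end{align}
Indeed, distinct pairs that are not close contribute at most $3\theta x^2$ to the double sum. For an active $a$, the set $H(a)\cup\{a\}$ has weight at most $2\eta$, and $w_s(\G(a)\cap\G(b))\le2$ always. The last step uses $\eta=2\theta^2$.

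We use the following continuous-time form of Freedman's inequality \cite{Fr}. If $\lambda$ is real, every jump of $\lambda Y$ is at most $1$, and $\langle Y\rangle_T\le\nu$, then
\begin{equation}\label{freedman}
\Pr(\lambda Y_t\ge y\text{ for some }t\le T)\le\exp(-y+\lambda^2\nu).
\end{equation}
This holds because $e^z\le1+z+z^2$ for $z\le1$, so that $\exp(\lambda Y_t-\lambda^2\langle Y\rangle_t)$ is a supermartingale.

\begin{lemma}\label{conc}\
\begin{enumerate}[(a)]
\item A given pair $a,b$ triggers Rule 1 with probability at most $\D^{-10}$.
\item Let $Q\subseteq\G(v)$ and $P_v=V\setminus(H(v)\cup\{v\})$. The probability that $Y_t(Q,P_v)\le-\e$ for some $t\le T$ is at most $\D^{-7}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $Q=\G(a)\cap\G(b)$ and $x=M(a,b)$. If the pair triggers Rule 1 at time $t$, then \eqref{decomp} gives $Y_t(Q,V)\ge\e c(a,b)+\theta\ge\e x/2$. By \eqref{var} and \eqref{freedman} with $\lambda=L^5/x$, this has probability at most $\exp(-L^2/2+11L)$.

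For (b), the jumps have absolute value at most $3\theta$, by \eqref{M} and \eqref{caps}. Taking $x=2$ and $\lambda=-L^5$ gives the bound $\exp(-L^2+44L)$.
\end{proof}

\subsection{The good vertices}

Fix $v\notin X$, and let
\[
Q_v=\G(v)\setminus\Big(\{v\}\cup H(v)\cup\bigcup_{u\in H(v)}H(u)\Big).
\]
We have removed at most $3\D^{1/2}$ vertices, so $|Q_v|\ge(1-2\e)\D$. If $a\in Q_v$ and $b\in H(a)$, then neither $a$ nor $b$ is equal or close to $v$. So by \eqref{M},
\begin{equation}\label{triple}
M(a,b)+M(a,v)+M(b,v)\le1-g(a,b)+3\e\qquad(a\in Q_v,\ b\in H(a)).
\end{equation}

Let $t_a$ be the time at which $a$ triggers Rule 2. We define three stopping times for $v$. Let $\xi$ be the first time that a vertex of $H(v)$ is selected. Let $\zeta$ be the first time $t$ with $w_t(H(v))\ge\eta/4$. Let $\tau$ be the first time $t$ at which one of the following occurs.
\begin{description}
\item[(F1)] Rule 1 is triggered by a pair $a,b$ for which $\G(a)\cap\G(b)$ meets $\G(v)$, or $Y_t(Q_v,P_v)\le-\e$.
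\item[(F2)] A vertex of $H(v)$ is selected, and either $t>t_0$ or it is the second such vertex.
\item[(F3)] $\sum_{a\in Q_v:\,t_a\le t}w_{t_a}(a)\ge\e$.
\end{description}
Call $v$ \emph{good} if $v\in U_T$ and $\xi=\zeta=\tau=\infty$. Let $W$ be the set of good vertices, and let $B=U_T\setminus W$. Vertices of $X$ are never good.

For $u\in H(v)$, let $\cE_u\in\cF_{t_0}$ be the event that $\xi\le t_0$ and $u$ is the vertex selected at time $\xi$.

\begin{lemma}\label{rate}
Suppose that $t\le T$, $t<\tau$ and $v\in U_t$.
\begin{enumerate}[(a)]
\item If $t<\xi$, then $D_t(v)\ge1-4\e$.
\item If $\cE_u$ holds, then $D_t(v)\ge g(u,v)-6\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F1) and (F3) we have $Y_t(Q_v,P_v)>-\e$ and $Z_t(Q_v)<\e$. The vertex $v$ has not been selected, and selecting $u\in H(v)$ removes weight at most $M(u,v)$ from $Q_v$. So \eqref{decomp} gives
\[
D_t(v)\ge w_t(Q_v)\ge1-4\e-\sum_{u\in H(v)\text{ selected by time }t}M(u,v).
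\]
In case (a) the sum is empty. In case (b) it is at most $M(u,v)\le1-g(u,v)+2\e$, by (F2).
\end{proof}

\subsection{The size of $B$}

The bound on $\E|B|$ in Lemma \ref{round} follows from the next lemma.

\begin{lemma}\label{bad}
If $v\notin X$, then $\Pr(v\in B)\le L^{-50}/\D$.
\end{lemma}

\begin{proof}
At most $\D^3$ pairs $a,b$ are relevant to (F1). So by Lemma \ref{conc}, (F1) occurs with probability at most $2\D^{-7}$. Each event considered below includes the conditions that $v\in B$, so that $v\in U_T$, and that (F1) never occurs.

Note that $w_{t_a}(H(a))=\eta$. So if (F3) occurs at time $\tau$, then
\begin{equation}\label{F3}
\sum_{a\in Q_v:\,t_a\le\tau}\ \sum_{b\in H(a)}w_{t_a}(a)\,w_{t_a}(b)\ge\e\eta=2L^{-23}.
\end{equation}
Note also that $\zeta$ and all the $t_a$ exceed $t_0$, by \eqref{early}.

\medskip\noindent\textbf{Case 1: $\xi>t_0$.}
Let $\tau^*=\min\{\tau,\xi,\zeta\}$. As $v$ is not good, $\tau^*\le T$. Either $\tau^*=\xi$, or $\tau^*=\zeta$, or (F3) occurs at time $\tau=\tau^*$. By Lemma \ref{rate}(a), we can use Lemma \ref{product} up to time $\tau^*$ with $s=0$, $s'=t_0$ and $\beta=1-4\e$. With $J=\{u\}$ for $u\in H(v)$ we have $\mu-\beta\le6\e-g(u,v)$. Hence for every stopping time $\sigma$,
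\begin{equation}\label{pair}
\E\big[w_\sigma(H(v))\,\one[t_0\le\sigma\le\min\{\tau^*,T\},\ v\in U_\sigma]\big]\le\sum_{u\in H(v)}2\D^{-1-g(u,v)/4}\le\frac{2L^{-100}}{\D}.
\end{equation}
\begin{enumerate}[(i)]
\item Suppose that $\tau^*=\xi$. Vertices of $H(v)$ are selected at rate $w_t(H(v))$. So we can integrate \eqref{pair} over constant times $\sigma=t\in[t_0,T]$, and the probability is at most $2L^{-99}/\D$.

\item Suppose that $\tau^*=\zeta$. By \eqref{pair} with $\sigma=\zeta$ and Markov's inequality, the probability is at most $(4/\eta)\cdot2L^{-100}/\D=4L^{-80}/\D$.

\item Suppose that (F3) occurs at time $\tau=\tau^*$. For $a\in Q_v$ and $b\in H(a)$, take $J=\{a,b\}$ and $\sigma=t_a$. By \eqref{triple} we have $\mu-\beta\le7\e-g(a,b)$. So the corresponding term of \eqref{F3}, restricted to the present event, has expectation at most $2\D^{-2-g(a,b)/4}$. These bounds sum to at most $2L^{-100}/\D$. By Markov's inequality the probability is at most $L^{-77}/\D$.
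\end{enumerate}

\noindent\textbf{Case 2: $\xi\le t_0$.}
Now $\cE_u$ holds for some $u\in H(v)$, and $\Pr(\cE_u)\le L/\D$ by \eqref{super}. Either (F2) occurs, or $\tau=\infty$, or (F3) occurs at time $\tau$. By Lemma \ref{rate}(b), on $\cE_u$ we can use Lemma \ref{product} up to time $\tau$ with $s=t_0$ and $\beta=g(u,v)-6\e$.
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item Suppose that (F2) occurs, so that a second vertex of $H(v)$ is selected. By \eqref{early} and \eqref{super}, this has probability at most $2L\D^{-1/2}$ given $\cF_\xi$. Summing over $u$, the probability is at most
\[
\D^{1/4}\cdot\frac L\D\cdot2L\D^{-1/2}=2L^2\D^{-5/4}.
\]

\item Suppose that $\tau=\infty$. Take $J=\emptyset$ and $\sigma=s'=T$. On $\cE_u$, the probability given $\cF_{t_0}$ is at most $e^{-\beta(T-t_0)}\le2\D^{-g(u,v)/2}$. Multiplying by $L/\D$ and summing over $u$ gives at most $2L^{-99}/\D$.

\item Suppose that (F3) occurs at time $\tau$. For $a\in Q_v$ and $b\in H(a)$, take $J=\{a,b\}$, $\sigma=t_a$ and $s'=t_0$. Put $h=g(a,b)+g(u,v)\in[0,2]$. By \eqref{triple},
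\[
\mu-\beta\le1-h+9\e\le1-h/2+9\e.
\]
The last expression is positive, and $T-t_0\le3L/4$. Using \eqref{early}, the corresponding term of \eqref{F3}, restricted to the present event, has expectation given $\cF_{t_0}$ at most
\[
w_{t_0}(a)\cdot2\D^{-3/4}\cdot2\D^{3/4-3h/8}=4w_{t_0}(a)\,\D^{-3g(a,b)/8}\,\D^{-3g(u,v)/8}.
\]
We sum over $b$ using \eqref{sparse}, and over $a$ using $w_{t_0}(Q_v)\le2$. By Markov's inequality, the conditional probability is at most $4L^{-77}\D^{-3g(u,v)/8}$. Multiplying by $L/\D$ and summing over $u$ gives at most $4L^{-176}/\D$.
\end{enumerate}
The bound for (F1) and the bounds in (i)--(vi) add up to less than $L^{-50}/\D$.
\end{proof}

\subsection{The graph $G[W]$}

Let $v\in W$. Since $\tau=\zeta=\infty$, neither rule has deactivated $v$. By \eqref{single} and Lemma \ref{rate}(a), we have $1-4\e\le D_t(v)\le1+2\e$ for all $t\le T$. As $e^T/\D=L^{-20}$, this gives
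\begin{equation}\label{final}
e^{-4\e L}L^{-20}\le w_T(v)\le e^{2\e L}L^{-20}.
\end{equation}
Recall that $\e L=L^{-2}$. Thus $w_T(v)\ge1/\D'$, and \eqref{super} gives $\E|W|\le\D'N/\D$. This finishes part (a) of Lemma \ref{round}.

By \eqref{single} and \eqref{final}, every $x\in V$ satisfies
\begin{equation}\label{newdeg}
|\G(x)\cap W|\le(1+2\e)e^{4\e L}L^{20}\le\D'.
\end{equation}
Each vertex of $W$ has final weight at least $\eta/4$, while $w_T(H(v))<\eta/4$ for $v\in W$. So no two vertices of $W$ are close in $G$. For distinct $a,b\in W$, it follows from \eqref{M} and \eqref{caps} that
\[
|\G(a)\cap\G(b)\cap W|\le3\theta\D'\le(\log\D')^{-10}\D'.
\]
So $G[W]$ has no close pairs with respect to $\D'$, and it is $\D'$-sparse.

Finally, suppose that $v\in W$ has no neighbor in $B$. Then all of the final weight of $\G(v)$ lies in $W$, and
\[
|\G(v)\cap W|\ge(1-4\e)e^{-2\e L}L^{20}\ge(1-8L^{-2})\D'\ge\big(1-(\log\D')^{-3}\big)\D'.
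\]
So every $\D'$-deficient vertex of $G[W]$ has a neighbor in $B$. By \eqref{newdeg} there are at most $\D'|B|$ of them. This proves Lemma \ref{round}, and with it Theorem \ref{graph}.

\section{Proof of Theorem \ref{main}}\label{seckneser}

We take $C$ large. The assumption $2k<n\le k^2/(C\log k)$ then implies that $k$ is large, that $n\le k^2$, and that
\begin{equation}\label{range}
k^2/n\ge C\log k\ge\tfrac12C\log n.
\end{equation}

\subsection{The upper bound}

Let $G=K(n,k)$ and $\D=d+1$, so that $\log k\le L\le n$. No vertex is deficient. By Theorem \ref{graph}, it is enough to verify \eqref{sparse}.

Fix a $k$-set $v$. There are at most $n^{2j}$ sets $u$ with $|u\setminus v|=j$. The number of $k$-sets disjoint from both $v$ and such a $u$ is
\[
\binom{n-k-j}{k}\le d\rho^j,\qquad\text{where }\rho=\frac{n-2k}{n-k}\le e^{-k/n}.
\]
If $j<k$, then $u$ and $v$ are not adjacent, and $c(u,v)\le\rho^j$. If $j=k$, then $c(u,v)\le e^{-k^2/n}+2/\D\le L^{-10}$ by \eqref{range}, and so $u$ is not close to $v$.

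Suppose first that $L\le\log^3n$. Since $L\ge k\log((n-k)/k)$, we must have $n\le3k$. With $r=n-2k\le k$ we have $d=\binom{k+r}{r}\ge2^r$, and so $r\le2L$. Hence $\rho\le2L/k\le L^{-10}$, and there are no close pairs.

Now suppose that $L>\log^3n$. We claim that
\begin{equation}\label{Lbig}
L\ge10^4\,\frac nk\log^2n.
\end{equation}
This is clear if $n\le3k$. If $3k<n\le k^{3/2}$, it follows from $L\ge k\log2$. If $n>k^{3/2}$, then $(n-k)/k\ge n^{1/4}$, and \eqref{range} gives $L\ge\frac k4\log n\ge\frac C8\cdot\frac nk\log^2n$.

Let $u$ be close to $v$, with $|u\setminus v|=j$. Then $e^{-jk/n}>L^{-10}\ge n^{-10}$, and so $jk/n\le10\log n$. Therefore
\[
g(u,v)\ge1-e^{-jk/n}\ge\frac12\min\Big\{1,\frac{jk}{n}\Big\}\ge\frac{jk}{20n\log n}.
\]
By \eqref{Lbig} we get $\D^{-g(u,v)/4}\le n^{-125j}$. So the sum in \eqref{sparse} is at most $\sum_{j\ge1}n^{-123j}\le n^{-100}\le L^{-100}$, as required.

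\subsection{The lower bound}

If $n\le100k$, the bound follows from $m(n,k)\ge N/(d+1)$. For $n>100k$ we adapt a double count that is used for cover numbers in \cite{BJS}, where it is credited to Alon. Let $\cI$ be a maximal intersecting family. Put $s=\lfloor n/k\rfloor\le k/2$ and $j=k-s$. A uniformly random $j$-set is disjoint from a given $k$-set with probability
\[
\frac1N\binom{n-k+s}{k}\le\frac dN\Big(1+\frac{k}{n-2k}\Big)^s\le\frac{3d}{N}.
\]
If $|\cI|\ge sN/(6d)$, we are done. Otherwise, by Markov's inequality, at least half of all $j$-sets are disjoint from at most $s$ members of $\cI$. Each such $j$-set extends to a $k$-set that meets every member of $\cI$, and this $k$-set lies in $\cI$ by maximality. Hence $|\cI|\binom kj\ge\frac12\binom nj$, and
\[
|\cI|\ge\frac12\Big(\frac nk\Big)^{k/2}\ge\frac{n}{200k}\cdot10^k\ge\frac{n}{200k}\cdot\frac Nd.
\]
The last step uses $N/d\le(1+k/(n-2k))^k\le2^k$. This proves Theorem \ref{main}.

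\section{Proofs of Corollaries \ref{cor} and \ref{codes}}\label{seccor}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) follows from Theorem \ref{main} and Stirling's formula. In part (b) only the upper bound needs proof.

By Blokhuis's theorem \cite{Bl}, there is an intersecting family of at most $k^5$ sets of size $k$ that is maximal on every ground set containing it. It uses at most $k^6$ points, and this settles $n\ge k^6$. So we may assume that $n<k^6$, and then that $k$ is large. Let $n_0=\lfloor k^2/(C\log k)\rfloor$. For $n=2k$ we have $d=1$ and there is nothing to prove. Theorem \ref{main} covers $2k<n\le n_0$, since $\log d\le k\log n$.

Suppose that $n_0<n<k^6$. We have $\binom{n_0}{k}/\binom{n_0-k}{k}\le\exp(k^2/(n_0-2k))=k^{O(1)}$. So Theorem \ref{main} gives a maximal intersecting family $\cI$ on $[n_0]$ with $|\cI|\le k^{\alpha}$, for an absolute constant $\alpha$. Extend it to a maximal intersecting family $\cI'$ on $[n]$.

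Let $E\in\cI'$ have $j$ points outside $[n_0]$. The set $E\cap[n_0]$ meets every member of $\cI$, so all of its $k$-element supersets in $[n_0]$ belong to $\cI$. Hence
\[
k^\alpha\ge\binom{n_0-k+j}{j}\ge\Big(\frac{n_0-k}{k}\Big)^j\ge k^{j/2},
\]
and $j\le2\alpha$. Thus $E$ is obtained from a member of $\cI$ by exchanging at most $2\alpha$ points. It follows that $|\cI'|\le k^\alpha\sum_{j\le2\alpha}(kn)^j=k^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{codes}]
Join two words if their distance is at most $r=\lfloor\delta n\rfloor$. Every closed neighborhood has size $\D$, and $L=\Theta(n)$. We verify \eqref{sparse} for $v=0$. Let $u$ have weight $j\ge1$, let $z$ be uniform in $\G(0)$, and let $y$ be the number of ones that $z$ shares with $u$. Then
\[
c(u,0)=\Pr\big(2y\ge j-(r-|z|)\big).
\]
Put $\kappa=\delta/(1-\delta)<1$ and $\gamma=\frac12-\delta$. Comparing consecutive binomial coefficients shows that $\Pr(r-|z|\ge s)\le\kappa^s$ for $s\ge0$. Given $|z|$, the variable $y$ is hypergeometric with mean at most $\delta j$.

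Markov's inequality on the event $|z|=r$ gives $g(u,0)\ge(1-\kappa)(1-2\delta)$. Hoeffding's inequality on the event $r-|z|<\gamma j$ gives $c(u,0)\le\kappa^{\gamma j}+e^{-\gamma^2j/2}$. So words close to $0$ have $j=O(\log n)$. The sum in \eqref{sparse} is therefore at most $n^{O(\log n)}e^{-\Omega(n)}$, and Theorem \ref{graph} applies.
\end{proof}

\section{Summary}\label{summary}

The smallest maximal intersecting family of $k$-subsets of $[n]$ has size $\binom nk/\binom{n-k}{k}$ up to a factor polynomial in $k$. For $2k<n\le k^2/(C\log k)$ we have located it within a factor $O\big(\frac{k^2}{n}\log\frac nk\big)$, but we have not found its exact order. In particular, is the factor $\log d$ in Theorem \ref{main} needed when $k=cn$? Our method requires the degree to be a small fraction of the number of vertices, and it does not improve the bounds on $m(k)$ for an unrestricted ground set. It would also be interesting to know how far condition \eqref{sparse} can be weakened.

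\end{document}
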